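\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\newcommand{\kk}{\mathsf k}

\title{Jordan type loci of commuting nilpotent matrices by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mathfrak D(P)$ be the Jordan type of a general nilpotent matrix commuting with a Jordan matrix of type $P$. When $Q=\mathfrak D(P)$ has two parts, M.~Boij, A.~Iarrobino and L.~Khatami found equations for the closure of the locus of matrices of type $P$ in the nilpotent commutator of $Q$, and showed that this closure is an irreducible complete intersection.\par
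We give a short proof of their theorem by counting commuting pairs of types $P$ and $Q$ in two ways. The proof needs no tropical calculations and does not assume the Box Theorem. The same count gives the irreducibility and the codimension that they conjectured when $Q$ has any number of parts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix an infinite field $\kk$ of any characteristic. We write $P_B$ for the \emph{Jordan type} of a nilpotent matrix $B$, the partition that lists the sizes of its blocks. For a partition $P$ we write $\ell(P)$ for the number of its parts and $J_P$ for the Jordan matrix of type $P$. The nilpotent matrices commuting with $B$ form an irreducible variety $\mathcal N_B$ \cite[Lemma 2.3]{Ba}, so a general element of $\mathcal N_{J_P}$ has a well defined Jordan type $\mathfrak D(P)$.

By work of R.~Basili and A.~Iarrobino, D.~Panyushev, and T.~Ko\v{s}ir and P.~Oblak \cite{BaI,Pan,KO}, the values of $\mathfrak D$ are the \emph{stable} partitions, those in which any two parts differ by at least two. For stable $Q$ with two parts, A.~Iarrobino, L.~Khatami, B.~Van Steirteghem and R.~Zhao arranged $\mathfrak D^{-1}(Q)$ in a rectangular table \cite{IKVZ}. The Box Theorem of J.~Irving, T.~Ko\v{s}ir and M.~Mastnak \cite{IKM} describes $\mathfrak D^{-1}(Q)$ for every stable $Q$ by means of the Burge code, which we recall in Section~\ref{backgroundsec}. The surveys \cite{Kh,Ko} give the history in more detail.

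\begin{definition}
For partitions $P$ and $Q$ of the same integer, put
\[
W^Q_P=\{B\in\mathcal N_{J_Q}: P_B=P\}.
\]
For $Q=(u,u-r)$ with $u>r\ge2$, and for $1\le k\le r-1$ and $1\le l\le u-r$, let $P^Q_{k,l}$ be the partition with Burge code
\begin{equation}\label{codeeq}
\alpha^{u-r-l}\beta^{l}\alpha^{r-k}\beta^k\alpha .
\end{equation}
\end{definition}

Our purpose is to give a simpler proof of the following theorem of M.~Boij, A.~Iarrobino and L.~Khatami \cite[Theorem 1.3]{BIK}. We include in the statement the description of $\mathfrak D^{-1}(Q)$, which they take from \cite{IKM} and which we obtain along the way.

\begin{theorem}\label{mainthm}
Let $Q=(u,u-r)$ with $u>r\ge 2$. The partitions $P$ with $\mathfrak D(P)=Q$ are exactly the $P^Q_{k,l}$. For $P=P^Q_{k,l}$, the closure of $W^Q_P$ in $\mathcal N_{J_Q}$ is the variety $X^Q_{k,l}$ defined by the equations $E^Q_{k,l}$ of Definition~\ref{eqndef}. It is a reduced irreducible complete intersection of codimension $k+l-2=\ell(P)-2$.
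\end{theorem}

The proof in \cite{BIK} has three stages. An induction based on \cite{IKM} places the locus inside $X^Q_{k,l}$. Next, tropical formulas for the powers of a general element of $X^Q_{k,u-r}$ give its Jordan type, case by case. A second induction reaches the other values of $l$.

We reverse the roles of the two commuting matrices instead. A two-way count shows that a nonempty $W^Q_P$ has codimension at least $\ell(P)-\ell(Q)$, that equality holds exactly when $\mathfrak D(P)=Q$, and that $W^Q_P$ is then irreducible (Proposition~\ref{countprop}). Now $X^Q_{k,l}$ has codimension $k+l-2$, and its general element has $k+l$ Jordan blocks (Lemma~\ref{coranklem} and Proposition~\ref{ciprop}). So its general Jordan type $P$, whatever it may be, attains the bound, and $X^Q_{k,l}$ is the closure of $W^Q_P$. It remains only to name $P$, which we do by reading off its Burge code one letter at a time (Proposition~\ref{genericprop}).

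Several ingredients come from earlier work. The coordinates, the row reduction in Lemma~\ref{coranklem}, and the idea of an induction by restriction to $\im J_Q$ are those of \cite{BIK}. The quadrics in $E^Q_{k,l}$ define jets of a determinantal variety, a subject studied by T.~Ko\v{s}ir and B.~A.~Sethuraman \cite{KS}. Lemma~\ref{partiallem} is due to Irving, Ko\v{s}ir and Mastnak \cite[Theorem 23]{IKM}, and its statement about the corank to Basili \cite{Ba}. We prove all that we need of these results. Counting commuting pairs over one fixed nilpotent orbit is a familiar step in the study of the nilpotent commuting variety \cite{Bar,Ba,Pr}; what we add is the comparison of the two counts. Apart from textbook algebra and geometry, we quote only the elementary facts (B) and (N) of Section~\ref{backgroundsec}.

In Section~\ref{remarksec} we give an example and apply the count to stable partitions with any number of parts.

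\section{Notations and background}\label{backgroundsec}

A partition is \emph{almost rectangular} if no two of its parts differ by more than one. The almost rectangular partition $[s]^e$ of $s$ into $e$ parts is the Jordan type of multiplication by $y^e$ on $\kk[y]/(y^s)$. We cut a partition $P$ into almost rectangular \emph{pieces} as follows. If $p$ is the largest part, the first piece consists of all parts equal to $p$ or $p-1$, and we repeat this with the remaining parts. Let $\mathsf R(P)$ be the set of largest parts of the pieces; its elements differ pairwise by at least two. The partition $\partial P$ is obtained from the Ferrers diagram of $P$ by removing one box from column $p$ for each $p\in\mathsf R(P)$. Thus $\ell(\partial P)=\ell(P)-1$ if $1\in \mathsf R(P)$, and $\ell(\partial P)=\ell(P)$ otherwise.

\begin{definition}\label{burgedef}
The \emph{Burge code} $\Omega(P)$ is the word defined by $\Omega(\emptyset)=\alpha$ and, for $P\neq\emptyset$, by
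\[
\Omega(P)=\begin{cases}
\alpha\,\Omega(\partial P)&\text{if }\ell(\partial P)=\ell(P),\\
\beta\,\Omega(\partial P)&\text{if }\ell(\partial P)=\ell(P)-1.
\end{cases}
\]
\end{definition}

For example, $\partial[s]^e=[s-1]^e$ when $s>e$, and $\partial(1^e)=(1^{e-1})$. Hence
\begin{equation}\label{areq}
\Omega([s]^e)=\alpha^{s-e}\beta^e\alpha .
\end{equation}
We use the following combinatorial fact, from \cite{Bu}; see \cite[\S2.2]{IKM}.
\begin{itemize}
\item[(B)] The map $\Omega$ is a bijection from the nonempty partitions to the words in $\alpha,\beta$ that end in $\beta\alpha$. The subword $\beta\alpha$ occurs $|\mathsf R(P)|$ times in $\Omega(P)$.
\end{itemize}

Let $Z_P\subseteq\GL_n$ be the centralizer of $J_P$. It is open in the algebra of matrices commuting with $J_P$, and so it is irreducible. Modulo its radical this algebra is $\prod_i M_{f_i}(\kk)$, where $f_i$ is the number of parts of $P$ equal to $i$. The nilpotent $f\times f$ matrices are the conjugates of the strictly upper triangular ones, and have codimension $f$. This gives the following standard fact (compare \cite[Lemma 2.3]{Ba}), where $\bar\kk$ is an algebraic closure of $\kk$.
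\begin{itemize}
\item[(N)] Over $\bar\kk$, the variety $\mathcal N_{J_P}$ is irreducible of dimension $\dim Z_P-\ell(P)$, and its $\kk$-points are dense. In particular $\mathfrak D(P)$ is the same over $\kk$ and over $\bar\kk$.
\end{itemize}
\emph{We assume that $\kk=\bar\kk$ until the last paragraph of the proof of Theorem~\ref{mainthm}.} A property holds for a \emph{general} element of an irreducible variety if it holds on a nonempty open subset.

Now let $Q=(u,m)$, where $m=u-r\ge1$ and $r\ge2$. We view $J_Q$ as multiplication by $t$ on
\[
V=\kk[t]/(t^u)\,e_1\oplus\kk[t]/(t^m)\,e_2 .
\]
The elements of $\mathcal N_{J_Q}$ are the $\kk[t]$-linear maps
\begin{equation}\label{Beq}
Be_1=a\,e_1+g\,e_2,\qquad Be_2=t^rh\,e_1+b\,e_2,
\end{equation}
with $a\in\kk[t]/(t^u)$ and $b,g,h\in\kk[t]/(t^m)$, where $a$ and $b$ have no constant term. The coefficients $a_i,b_i,g_i,h_i$ of $t^i$ in these polynomials are the coordinates used in \cite{BIK} on the affine space $\mathcal N_{J_Q}$. We write $\ord$ for the order in $t$, with the convention that $\ord 0=m$ in $\kk[t]/(t^m)$. From here on $1\le k\le r-1$ and $1\le l\le m$.

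\begin{definition}[{\cite[Definition 2.4]{BIK}}]\label{eqndef}
Put $\nu=k+l-r$ and $F_j=\sum_{i=0}^j(a_{k+i}b_{r-k+j-i}-g_ih_{j-i})$ for $0\le j<\nu$. Let
\[
E^Q_{k,l}=\begin{cases}
\{a_1,\dots,a_{k-1},\ b_1,\dots,b_{l-1}\}&\text{if }\nu\le0,\\
\{a_1,\dots,a_{k-1},\ b_1,\dots,b_{r-k-1},\ F_0,\dots,F_{\nu-1}\}&\text{if }\nu>0.
\end{cases}
\]
In both cases these are $k+l-2$ forms. Their zero locus in $\mathcal N_{J_Q}$ is denoted by $X^Q_{k,l}$.
\end{definition}

Suppose that $\ord a=k$. Then $a=t^ka'$ for a unit $a'$ that is well defined modulo $t^{u-k}$, and hence modulo $t^m$. We may therefore form the Schur complement
\[
d=b-t^{r-k}gh/a'\in\kk[t]/(t^m).
\]
It has no constant term, since $k<r$. On the locus $\ord a=k$ we can use $(a,g,h,d)$ as coordinates in place of $(a,g,h,b)$. It follows that
\[
Y^Q_{k,l}=\{B\in\mathcal N_{J_Q}:\ \ord a=k,\ \ord d=l\}
\]
is isomorphic to a nonempty open subset of an affine space, and has codimension $k+l-2$.

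\begin{lemma}\label{coranklem}
Every $B\in Y^Q_{k,l}$ has corank $k+l$, that is, $\ell(P_B)=k+l$.
\end{lemma}

\begin{proof}
Subtracting $t^{r-k}h/a'$ times $Be_1$ from $Be_2$ shows that the module $BV$ is generated by $ae_1+ge_2$ and $de_2$. Its projection to the first summand of $V$ is generated by $ae_1$, and has codimension $k$ there. If a polynomial kills $ae_1$, then it is divisible by $t^{u-k}$, and so it kills $ge_2$. Hence the intersection of $BV$ with the second summand is generated by $de_2$, and has codimension $l$ there.
\end{proof}

\begin{proposition}\label{ciprop}
The forms $E^Q_{k,l}$ are a regular sequence and generate a prime ideal. The set $Y^Q_{k,l}$ is open and dense in $X^Q_{k,l}$.
\end{proposition}

\begin{proof}
The first claim is clear for $\nu\le0$, so let $\nu>0$. Adjoin to $E^Q_{k,l}$ the $\nu$ variables $a_k,\dots,a_{k+\nu-1}$. The enlarged system says that $k+l-2$ of the coordinates $a_i,b_i$ vanish and that $t^\nu\mid gh$. The last condition defines the union of the linear spaces $\{t^i\mid g,\ t^{\nu-i}\mid h\}$ for $0\le i\le\nu$, each of codimension $\nu$. Thus our $k+l-2+\nu$ forms cut out a set of codimension $k+l-2+\nu$. Being homogeneous, they are a regular sequence in any order. In particular $E^Q_{k,l}$ is a regular sequence, and $a_k$ is a nonzerodivisor on $S=\kk[\mathcal N_{J_Q}]/(E^Q_{k,l})$, so that $S\subseteq S[a_k^{-1}]$. Once $a_k$ is inverted, the equations $F_0,\dots,F_{\nu-1}$ eliminate $b_{r-k},\dots,b_{l-1}$ in turn. So $S[a_k^{-1}]$ is a localization of a polynomial ring, and $S$ is a domain.

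For the second claim, suppose that $\ord a=k$, and note that $d\equiv b$ modulo $t^{r-k}$. If $\nu\le0$, then $\ord d\ge l$ means that $t^l\mid b$. If $\nu>0$, it means that $b=t^{r-k}b'$ with $t^\nu\mid a'b'-gh$, and $F_j$ is the coefficient of $t^j$ in $a'b'-gh$. In both cases
\[
X^Q_{k,l}\cap\{a_k\ne0\}=\{\ord a=k,\ \ord d\ge l\}.
\]
Hence $Y^Q_{k,l}$ is a nonempty open subset of the irreducible variety $X^Q_{k,l}$.
\end{proof}

\section{Dimension calculations}\label{countsec}

We begin with the link between $\partial$ and commuting matrices. In the next two statements the partitions are arbitrary.

\begin{lemma}[{\cite[Theorem 23]{IKM}, \cite{Ba}}]\label{partiallem}
Let $B$ be a nilpotent operator of Jordan type $P$ on a vector space $V$. For general $A\in\mathcal N_B$ we have $\corank A=|\mathsf R(P)|$, and the restriction of $B$ to $\im A$ has Jordan type $\partial P$.
\end{lemma}

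\begin{proof}
For $j\ge0$, let $\rho_j$ be the number of $p\in\mathsf R(P)$ with $p>j$, and let $c_j$ be the corank of $A$ on $B^jV$:
\[
c_j=\dim(\ker A\cap B^jV)=\dim B^jV-\dim B^j(\im A).
\]
Now $\dim B^jV$ is the number of boxes of $P$ to the right of column $j$, and $\partial$ removes $\rho_j$ of these boxes. So both assertions follow once we show that, for general $A$, we have $c_j=\rho_j$ for all $j$.

Write $V$ as a direct sum with one summand $\kk[y]/(y^s)$ for each piece $[s]^e$ of $P$, on which $B$ acts as $y^e$. Let $A$ act as $y$ on every summand. A piece with largest part $p$ contributes $1$ to $c_j$ if $p>j$, and $0$ otherwise. Hence $c_j=\rho_j$ for this $A$, and by semicontinuity $c_j\le\rho_j$ for general $A$.

We claim that $c_{p-1}>c_{p+1}$ for every $A\in\mathcal N_B$ and every part $p$ of $P$. This gives $c_j\ge\rho_j$, because the $c_j$ are nonincreasing and the elements of $\mathsf R(P)$ differ by at least two. Put $U=B^{p-1}V$ and $K=U\cap\ker B$. Since $p$ is a part of $P$, we have $K\not\subseteq BU$. Suppose that $c_{p-1}=c_p=c_{p+1}$. By the first equality the surjection $B\colon U/AU\to BU/ABU$ is injective, so $K\subseteq AU$. By the second, $\ker A\cap BU\subseteq B^2U$. Given $v\in K$, write $v=Aw$ with $w\in U$. Then $ABw=0$, so $Bw=B^2z$ for some $z\in U$. Thus $w-Bz\in K$ and
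\[
v=A(w-Bz)+BAz\in AK+BU .
\]
Iterating the inclusion $K\subseteq AK+BU$, and using that $A$ is nilpotent, we get $K\subseteq BU$. This contradiction proves the claim.
\end{proof}

The next proposition is the main step. Codimensions of $W^Q_P$ and $W^P_Q$ are taken in $\mathcal N_{J_Q}$ and $\mathcal N_{J_P}$, respectively.

\begin{proposition}\label{countprop}
Let $P$ and $Q$ be partitions of $n$ with $W^Q_P\ne\emptyset$. Then
\begin{equation}\label{counteq}
\codim W^Q_P=\ell(P)-\ell(Q)+\codim W^P_Q .
\end{equation}
In particular $\codim W^Q_P\ge\ell(P)-\ell(Q)$, with equality if and only if $\mathfrak D(P)=Q$. When equality holds, $W^Q_P$ is irreducible, and the restriction of a general $B\in W^Q_P$ to $\im J_Q$ has Jordan type $\partial P$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of $\gamma\in\GL_n$ such that $\gamma J_Q\gamma^{-1}$ commutes with $J_P$. There are two surjections
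\[
W^P_Q\xleftarrow{\ \varphi\ }\Gamma\xrightarrow{\ \psi\ }W^Q_P,\qquad
\varphi(\gamma)=\gamma J_Q\gamma^{-1},\quad\psi(\gamma)=\gamma^{-1}J_P\gamma .
\]
Their fibers are cosets of $Z_Q$ and of $Z_P$, respectively. Hence
\[
\dim W^P_Q+\dim Z_Q=\dim\Gamma=\dim W^Q_P+\dim Z_P ,
\]
and (N) turns this into \eqref{counteq}. Since $\mathcal N_{J_P}$ is irreducible, $\codim W^P_Q=0$ if and only if $\mathfrak D(P)=Q$.

Assume that $\mathfrak D(P)=Q$, so that $W^P_Q$ is open and dense in $\mathcal N_{J_P}$. The map from $\GL_n$ onto an orbit is open \cite[\S5.3]{Sp}. Each of $\varphi$ and $\psi$ is the restriction of such a map to a full inverse image, so it is open too. As $\varphi$ is an open surjection with irreducible target and irreducible fibers, $\Gamma$ is irreducible. So is its image $W^Q_P$.

Finally, for $\gamma$ in a nonempty open subset of $\Gamma$, Lemma~\ref{partiallem} applies to the pair $(A,B)=(\varphi(\gamma),J_P)$. This pair is conjugate to $(J_Q,\psi(\gamma))$. Since $\psi$ is open, the last assertion follows.
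\end{proof}

We return to $Q=(u,m)$ with $m=u-r$. Since $Y^Q_{k,l}$ is irreducible, its general elements share one Jordan type.

\begin{proposition}\label{genericprop}
Let $P$ be the Jordan type of a general element of $Y^Q_{k,l}$. Then $\mathfrak D(P)=Q$, the closure of $W^Q_P$ is $X^Q_{k,l}$, and $P=P^Q_{k,l}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{coranklem} we have $\ell(P)=k+l$. The locus $W^Q_P$ contains a dense open subset of $Y^Q_{k,l}$, so
\[
\codim W^Q_P\le k+l-2=\ell(P)-\ell(Q).
\]
By Proposition~\ref{countprop} equality holds, $\mathfrak D(P)=Q$, and $W^Q_P$ is irreducible. Thus $W^Q_P$ and $Y^Q_{k,l}$ have the same closure, which is $X^Q_{k,l}$ by Proposition~\ref{ciprop}. The last assertion of Proposition~\ref{countprop} now shows that a general $B\in Y^Q_{k,l}$ has Jordan type $\partial P$ on $tV$.

We find $\Omega(P)$ by induction on $m$, keeping $r$ and $k$ fixed. Put $l'=\min\{l,m-1\}$. We claim that
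\begin{equation}\label{stepeq}
\ell(\partial P)=k+l'\qquad\text{and}\qquad\Omega(\partial P)=\alpha^{m-1-l'}\beta^{l'}\alpha^{r-k}\beta^k\alpha .
\end{equation}
If $m=1$, then $l'=0$ and $B$ acts on $tV\cong\kk[t]/(t^r)$ as $t^k$ times a unit. So $\partial P=[r]^k$, and \eqref{stepeq} follows from \eqref{areq}. Let $m\ge2$ and $Q'=(u-1,m-1)$. In terms of the generators $te_1,te_2$ of $tV$, restriction to $tV$ reduces $a$ modulo $t^{u-1}$ and reduces $g,h,b,d$ modulo $t^{m-1}$. It therefore maps $Y^Q_{k,l}$ onto $Y^{Q'}_{k,l'}$. Hence $\partial P$ is the general Jordan type on $Y^{Q'}_{k,l'}$, and \eqref{stepeq} follows from Lemma~\ref{coranklem} and the induction hypothesis.

Now apply Definition~\ref{burgedef}. If $l<m$, then $l'=l$ and $\Omega(P)=\alpha\,\Omega(\partial P)$. If $l=m$, then $l'=l-1$ and $\Omega(P)=\beta\,\Omega(\partial P)$. Either way $\Omega(P)$ is the word \eqref{codeeq}.
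\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Propositions~\ref{ciprop} and~\ref{genericprop}, with Lemma~\ref{coranklem}, show that $\mathfrak D(P^Q_{k,l})=Q$ and prove every assertion about the locus of $P^Q_{k,l}$. Conversely, suppose that $\mathfrak D(P)=Q$. Then $|\mathsf R(P)|=2$ by Lemma~\ref{partiallem}. By (B), the word $\Omega(P)$ ends in $\beta\alpha$ and contains $\beta\alpha$ exactly twice, so it has the shape \eqref{codeeq}. Thus $P=P^{Q'}_{k,l}$ for some stable $Q'$ with two parts and some $k,l$, and $Q'=\mathfrak D(P)=Q$.

Finally, let $\kk$ be any infinite field, and let $P=P^Q_{k,l}$. Jordan types and the map $\mathfrak D$ do not change on passing to $\bar\kk$. Over $\bar\kk$, the locus $W^Q_P$ lies in $X^Q_{k,l}$ and contains a dense open subset of $Y^Q_{k,l}$. The coordinates $(a,g,h,d)$ identify $Y^Q_{k,l}$, over $\kk$, with an open subset of an affine space. So the $\kk$-points of $W^Q_P$ are dense in $X^Q_{k,l}$. Their vanishing ideal is therefore the prime ideal generated by the regular sequence $E^Q_{k,l}$, over $\bar\kk$ and hence over $\kk$.
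\end{proof}

\section{Remarks and Questions}\label{remarksec}

\subsection{The loci for $Q=(5,2)$}
We illustrate the argument on the example treated in \cite[\S4.1]{BIK}.

\begin{example}
Let $Q=(5,2)$, so that $r=3$ and $m=2$. For $k=1$ we have $d=b_1t$, and for $k=2$ we have $d=(b_1-g_0h_0/a_2)t$. Thus $Y^Q_{2,2}$ is given by $a_1=0$, $a_2\ne0$ and $a_2b_1=g_0h_0$. It has codimension $2$, and its elements have corank $4$. On $V$, $tV$ and $t^2V$ a general element has coranks $4$, $3$ and $2$, and on $t^2V$ it has type $[3]^2$. Its Burge code is therefore $\beta\beta\cdot\alpha\beta\beta\alpha$, the code of $(4,1,1,1)$.

Special elements of $Y^Q_{k,l}$ may have another Jordan type. The point $a=t^2$, $b=g=h=0$ of $Y^Q_{2,2}$ has type $(3,2,1,1)$.
\end{example}

\subsection{Stable partitions with more parts}
Proposition~\ref{countprop} makes no assumption on the number of parts of $Q$. It contains the following statement.

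\begin{cor}
Let $\kk$ be algebraically closed, let $P$ be any partition, and let $Q=\mathfrak D(P)$. Then $W^Q_P$ is irreducible, of codimension $\ell(P)-\ell(Q)$ in $\mathcal N_{J_Q}$.
\end{cor}

This proves the irreducibility and the codimension predicted in \cite[Conjecture 4.2]{BIK}. That conjecture also asserts that the closure of $W^Q_P$ is a complete intersection, cut out by equations of degree at most $\ell(Q)$. We do not prove this for $\ell(Q)\ge3$, where an analogue of Proposition~\ref{ciprop} is still needed.

\end{document}
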